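# NON-INTEGRAL SURGERY ON HYPERBOLIC KNOTS OF BOUNDED VOLUME

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that a given 3-manifold arises by non-integral Dehn surgery from only finitely many hyperbolic knots in $S^3$ of bounded volume. The corresponding statement for integral surgery is false.

Let $M$ be a compact orientable 3-manifold and $\alpha$ a slope on a torus component of $\partial M$. We write $M(\alpha)$ for the Dehn filling along $\alpha$, and $\Delta(\alpha,\beta)$ for the minimal intersection number of two slopes. If $M$ is the exterior of a knot in $S^3$, a slope is *non-integral* when its distance from the meridian is at least 2. Such surgeries tend to be much more rigid than integral ones. For example, a hyperbolic knot has at most one non-integral toroidal surgery [GWZ], and the knots which have one are classified [GL3].

This paper concerns the number of knots which can produce the same manifold. Answering [K, Problem 3.6(D)], Osoinach [O] found infinitely many hyperbolic knots with the same 0-surgery. Teragaito [Te] found infinitely many with the same 4-surgery, and Abe, Jong, Luecke and Osoinach [AJLO] found infinite families for every integral slope. Each of these papers produces such knots by Dehn filling the exterior of a fixed link, so that their volumes are bounded. It is natural to ask whether a non-integral surgery can be shared by infinitely many knots. We show that, in bounded volume, it cannot.

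**Theorem 1.** *Let $Y$ be a closed 3-manifold and let $V>0$. Only finitely many hyperbolic knots in $S^3$ of volume at most $V$ have a non-integral surgery homeomorphic to $Y$.*

A non-integral surgery on a knot in $S^3$ is a rational homology sphere, and knots are determined by their complements [GL1]. So Theorem 1 is the case $Y_1=S^3$ of the next result.

**Theorem 2.** *Let $Y_1$ and $Y_2$ be rational homology spheres and let $V>0$. Up to homeomorphism there are only finitely many triples $(M,\alpha_1,\alpha_2)$ in which $M$ is a one-cusped hyperbolic 3-manifold of volume at most $V$, $M(\alpha_1)\cong Y_1$, $M(\alpha_2)\cong Y_2$, and $\Delta(\alpha_1,\alpha_2)\ge 2$.*

The examples in [Te] show that the bound 2 on the distance is sharp. Since simplicial volume does not increase under Dehn filling [Th], no construction which starts from a fixed link, by annulus twisting or otherwise, can give a non-integral analogue of those examples.

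**Corollary 3.** *Let $K\cup L$ be a link in $S^3$, and consider the hyperbolic knots obtained from $K$ by surgeries on $L$ which return $S^3$. Only finitely many of them have a non-integral surgery homeomorphic to any given manifold.* □

Theorem 2 also applies to crossing changes. A crossing change on a knot $J$ takes place in a ball $B$. We call the double cover of $S^3-\operatorname{int}B$ branched along $J$ the *cover* of the crossing change.

**Corollary 4.** *Let $J$ and $J'$ be knots in $S^3$ and let $V>0$. Up to homeomorphism of $(S^3,J)$, only finitely many crossing changes turning $J$ into $J'$ have a hyperbolic cover of volume at most $V$.*

*Proof.* The double branched covers of $J$ and $J'$ are rational homology spheres, and they are fillings of the cover $M$ along slopes $\alpha_1,\alpha_2$ at distance 2 [Mo]. The crossing change is determined by $(M,\alpha_1,\alpha_2)$ and the covering involution. Theorem 2 leaves finitely many triples. For each $M$, the orbifold theorem [BLP] leaves finitely many conjugacy classes of involutions with fixed points. □

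We do not know how to remove the volume bound from these statements, and the unrestricted finiteness problem is not settled here. What Theorem 1 says about it is that the volumes in any infinite family of hyperbolic knots with a common non-integral surgery must tend to infinity.

When the denominator of the slope is large, the core of the surgery can be recognized geometrically, and there are strong uniqueness theorems [L3, KS]. That method does not reach small denominators. For all non-integral slopes, Baker, Gordon and Luecke [BGL] obtained bounds on the bridge number of the core, but a bound on bridge number does not give finiteness. The result closest to Theorem 2 is Lackenby's finiteness theorem for exceptional surgery curves at distance at least 2 [L2]. It requires nontrivial second homology in the exterior of the curve, so it does not apply to knots in rational homology spheres. Our argument obtains this homology from the extra cusps of a geometric limit, and then uses Lackenby's inequality from [L1]. The principle behind Lemma 6, that infinitely many fillings with the same result come from disks and annuli, is found for links in $S^3$ in Gordon's paper [Go]. We need a form of it which also identifies the boundary slopes of the annuli.

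We turn to the proof of Theorem 2. All 3-manifolds are compact, connected and orientable, and homeomorphisms need not preserve orientation. *Hyperbolic* means that the interior has a complete hyperbolic metric of finite volume. A *spanning annulus* is a properly embedded annulus whose boundary curves are essential and lie on different boundary tori. A hyperbolic manifold contains none.

The slopes on a torus $C$ are the rational points of the circle of lines in $H_1(C;\mathbf R)$. A sequence of slopes is *non-repeating* if its terms are distinct and it converges in this circle. The limit may be irrational. Every sequence of slopes has a subsequence which is constant or non-repeating. If $\partial N$ consists of tori $C_1,\dots,C_k$, a *filling sequence* on $N$ is a sequence $s_i=(s_i^1,\dots,s_i^k)$ in which each coordinate is non-repeating. The limit $\sigma_j$ of $s_i^j$ is the *limit slope* of $C_j$.

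We use Thurston's Dehn filling theorem [Th] in the following form.

**(H)** Suppose one or more boundary tori of a hyperbolic manifold are filled along non-repeating sequences. Then all but finitely many of the resulting manifolds are hyperbolic, and they represent infinitely many homeomorphism types.

Assume that Theorem 2 fails. By (H), a fixed hyperbolic manifold has only finitely many fillings homeomorphic to $Y_1$ or $Y_2$. So there are infinitely many distinct manifolds $M_i$ satisfying the conditions of the theorem. Apply the theorem of Jørgensen and Thurston ([Th], [BP, Chapter E]). After passing to a subsequence, there is a hyperbolic manifold $X$ with

$$\partial X=T\cup C_1\cup\dots\cup C_k,\qquad k\ge1,$$

such that $M_i$ is obtained by filling $C_1,\dots,C_k$ along non-repeating sequences $s_i^1,\dots,s_i^k$.

The two distinguished slopes of $M_i$ lie on $T$. By (H) applied to $X$, neither of them has a non-repeating subsequence. We may therefore assume that they are fixed slopes $\alpha_1,\alpha_2$. Put $N_1=X(\alpha_1)$ and $N_2=X(\alpha_2)$. Then $s_i$ is a filling sequence on both $N_1$ and $N_2$, and

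$$N_1(s_i)\cong Y_1,\qquad N_2(s_i)\cong Y_2\quad\text{for all } i,\qquad \Delta(\alpha_1,\alpha_2)\ge2. \tag{$*$}$$

We will show that $(*)$ is impossible. The plan is to find spanning annuli in $N_1$ and $N_2$ whose boundary slopes are limit slopes. An intersection number computation then forces one of them to have algebraic intersection number zero with the core of the filling on $T$. This can happen at distance 1, but not at distance 2 or more.

Let $N$ be a manifold whose boundary is a non-empty union of tori. A *decomposition* of $N$ is a possibly empty family of disjoint tori cutting $N$ into *pieces*, with the following properties.

- Each piece is either hyperbolic or equipped with a Seifert fibration.
- No piece is a solid torus or $T^2\times I$.
- Whenever two Seifert pieces meet along a torus of the family, their fibers have different slopes on it.

If $N$ is irreducible, has incompressible boundary, and is not $T^2\times I$, then it has a decomposition [JS, Jo, Th]. Given a decomposition and a filling sequence, we call a boundary torus of $N$ *vertical* if it lies in a Seifert piece and its limit slope is the slope of the fibers.

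Two further standard facts will be needed.

**(S)** A closed 3-manifold has only finitely many isomorphism classes of Seifert fibrations, apart from fibrations over $S^2$ with at most two exceptional fibers. See [H, Theorem 2.3].

**(T)** A closed irreducible 3-manifold contains only finitely many incompressible tori up to homeomorphism of the manifold. This is a consequence of the torus decomposition theorem [JS, Jo], and of the fact that a compact 2-orbifold contains only finitely many simple closed curves up to homeomorphism.

**Lemma 5.** *Suppose $N$ has a decomposition with one piece, and a filling sequence $s_i$ such that every $N(s_i)$ is homeomorphic to the same rational homology sphere $Y$. Then $N$ is Seifert fibered and has at least two vertical boundary tori.*

*Proof.* By (H), $N$ is not hyperbolic, so it is Seifert fibered. Suppose at most one boundary torus is vertical. After discarding finitely many terms, no $s_i^j$ is the fiber slope. Thus the fibration extends to a fibration $\mathcal F_i$ of $N(s_i)\cong Y$.

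On each $C_j$ choose a basis consisting of the fiber $f_j$ and a section $m_j$. Write $s_i^j=a_i^jm_j+b_i^jf_j$ with $a_i^j>0$. The core of the filling on $C_j$ has multiplicity $a_i^j$. With a suitable sign convention, the Euler number of $\mathcal F_i$ is

$$e_i=c+\sum_j b_i^j/a_i^j ,$$

where $c$ does not depend on $i$. If $C_j$ is vertical, then $|b_i^j/a_i^j|\to\infty$. If it is not, then $b_i^j/a_i^j$ is bounded, and since the slopes are distinct, $a_i^j\to\infty$.

So if exactly one boundary torus is vertical, then $|e_i|\to\infty$, while if none is, then $a_i^j\to\infty$ for every $j$. In either case the $\mathcal F_i$ fall into infinitely many isomorphism classes. By (S), the base surface is $S^2$, and infinitely many $\mathcal F_i$ have at most two exceptional fibers.

In the first case, $|H_1(Y)|$ is the product of $|e_i|$ and the multiplicities of the exceptional fibers. This tends to infinity, which is absurd. In the second case, the base of $N$ is planar. Since $N$ is neither a solid torus nor $T^2\times I$, its number of boundary tori plus its number of exceptional fibers is at least 3. Hence $\mathcal F_i$ has at least three exceptional fibers for all large $i$, again a contradiction. □

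**Lemma 6.** *Suppose $N$ has a decomposition, and a filling sequence $s_i$ such that every $N(s_i)$ is homeomorphic to the same rational homology sphere $Y$. Then some Seifert piece contains two vertical boundary tori of $N$. In particular, $N$ contains a spanning annulus each of whose boundary curves has the limit slope of the torus on which it lies.*

*Proof.* For the last statement, take the annulus lying over an arc in the base of the piece which joins the two boundary circles and misses the cone points.

We prove the first statement by induction on the number $n$ of pieces. Lemma 5 is the case $n=1$, so let $n\ge2$. Passing to a subsequence does not change the limit slopes, and we do so freely.

Since $N$ embeds in $Y$, each torus $F$ of the decomposition separates $N$. Its two sides $B$ and $B'$ inherit decompositions with fewer than $n$ pieces. Let $B_i$ and $B_i'$ be obtained from them by filling the components of $\partial N$ which they contain along $s_i$. Each has boundary $F$, and $N(s_i)=B_i\cup_F B_i'$. We first describe two situations in which the inductive hypothesis gives the conclusion.

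(a) *There are non-repeating sequences $u_i,u_i'$ of slopes on $F$, with the same limit $\sigma$, such that the $B_i(u_i)$ are all homeomorphic to one rational homology sphere, and likewise the $B_i'(u_i')$.*

By induction, each of $B$ and $B'$ has a Seifert piece containing two of its vertical boundary tori. If $F$ belonged to both pairs, then the two pieces adjacent to $F$ would both have fiber slope $\sigma$. This is excluded by the definition of a decomposition. So one of the pairs lies in $\partial N$, as required.

(b) *The side $B$ contains a component of $\partial N$, and for all but at most one slope $u$ on $F$, the manifolds $B_i(u)$ are all homeomorphic to one rational homology sphere.*

Let $Z$ be the piece of $B$ adjacent to $F$. It has a boundary torus other than $F$. Choose $u$ as in the hypothesis so that, in addition, $Z(u)$ is hyperbolic if $Z$ is hyperbolic, and $u$ has distance at least 2 from the fiber if $Z$ is Seifert fibered. In the latter case the fibration extends to $Z(u)$ with a new exceptional fiber. Then $Z(u)$ is not $T^2\times I$, and it is not a solid torus because $Z$ is not $T^2\times I$. Replacing $Z$ by $Z(u)$ therefore gives a decomposition of $B(u)$ with fewer than $n$ pieces. By induction, one of its Seifert pieces contains two vertical boundary tori. These are components of $\partial N$, and they are vertical tori in one Seifert piece of $N$.

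It remains to show that (a) or (b) holds for some $F$. For a piece $Z$, let $Z_i$ be the result of filling the components of $\partial N$ in $Z$ along $s_i$. It has non-empty boundary, since $n\ge 2$. For large $i$ it is hyperbolic or Seifert fibered. Hence it is irreducible, and it has incompressible boundary unless it is a solid torus. After passing to a subsequence we are in one of two cases.

*Case 1. For some piece $Z$, every $Z_i$ is a solid torus.*

Then $Z$ meets exactly one torus $F$ of the decomposition, and we take $B=Z$. Let $t_i$ be the meridian of $B_i$, so that $B_i'(t_i)\cong Y$. We may assume that $t_i$ is non-repeating or constant.

Suppose it is non-repeating, with limit $\sigma$. The slopes at distance 1 from $t_i$ accumulate at $t_i$. So we can choose distinct slopes $u_i\to\sigma$ with $\Delta(u_i,t_i)=1$. Then $B_i(u_i)\cong S^3$, and (a) holds with $u_i'=t_i$.

Suppose instead that $t_i=t$ is constant. For $u\ne t$, the manifold $B_i(u)$ is a union of two solid tori with meridians $t$ and $u$. It is therefore a rational homology sphere independent of $i$. Also $B$ contains a component of $\partial N$, because $B_i$ is a solid torus and $B$ is not. So (b) holds.

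*Case 2. No $Z_i$ is a solid torus.*

Then $Y$ is irreducible, and every torus of the decomposition is incompressible in $N(s_i)$. Fix one such torus $F$. By (T), after passing to a subsequence there are a splitting $Y=W\cup_G W'$ along a torus $G$, and homeomorphisms

$$h_i:(N(s_i),B_i,B_i')\longrightarrow (Y,W,W').$$

Both $W$ and $W'$ are rational homology solid tori. Each therefore has exactly one filling which is not a rational homology sphere. Call a slope $t$ on $G$ *good* if $W(t)$ and $W'(t)$ are both rational homology spheres. All but at most two slopes are good.

Suppose that for some good $t$, the slopes $h_i^{-1}(t)$ on $F$ take infinitely many values. We may assume they are non-repeating. Then (a) holds with $u_i=u_i'=h_i^{-1}(t)$, since $B_i(u_i)\cong W(t)$ and $B_i'(u_i')\cong W'(t)$.

Otherwise, choose three good slopes and pass to a subsequence on which the preimage of each is constant. A projective transformation of a circle is determined by three points. So the $h_i$ all induce the same map $h$ from slopes on $F$ to slopes on $G$. Name the sides so that $B$ contains a component of $\partial N$. Then $B_i(u)\cong W(h(u))$ for every $u$ and $i$, and (b) holds. □

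We now return to the manifolds $X$, $N_1$ and $N_2$ of $(*)$.

**Lemma 7.** $k\ge2$.

*Proof.* Suppose $k=1$. Write $N_1=N'\mathbin{\#}Z$, where $Z$ is closed and $N'$ is irreducible with boundary $C_1$. Then $N'(s_i)$ is a connected summand of $Y_1$. After passing to a subsequence it is a fixed rational homology sphere. If $C_1$ were incompressible in $N'$, then $N'$ would have a decomposition, and Lemma 6 would give it two boundary components. Hence $C_1$ is compressible in $N_1$. In the same way it is compressible in $N_2$.

By Wu's theorem [W], if a boundary surface which is incompressible in an irreducible manifold compresses after two fillings on another boundary torus, then either the slopes have distance at most 1, or an essential annulus joins the surface to that torus. Neither alternative holds for $X$. □

Let $K_1\subset N_1$ and $K_2\subset N_2$ be the cores of the solid tori attached along $T$. Both have exterior $X$. Put $C=C_1\cup\dots\cup C_k$. Since $X$ has $k+1\ge3$ boundary tori, $b_1(X)\ge3$. The restriction $H^1(X)\to H^1(T)$ therefore has nonzero kernel, and by duality

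$$H_2(X,C)\cong H^1(X,T)\ne0 .$$

This allows us to use the following theorem of Lackenby [L1], in the form given in [L2, Theorem 3.2]. We state only the case of an annulus.

**(L)** Let $N$ be an irreducible 3-manifold whose boundary is a union of incompressible tori. Let $K\subset N$ be a knot whose exterior $X$ is irreducible and atoroidal, with $H_2(X,\partial N)\ne0$. Let $\alpha$ be a slope on the boundary of a neighborhood of $K$, at distance at least 2 from the meridian. Suppose that $X(\alpha)$ is reducible, or that some class in $H_2(X,\partial N)$ has smaller Thurston norm in $X(\alpha)$ than in $X$. Then $K$ can be isotoped off any essential annulus in $N$.

**Lemma 8.** *For $l=1,2$, the manifold $N_l$ is irreducible, and every spanning annulus in $N_l$ has nonzero algebraic intersection number with $K_l$.*

*Proof.* Two reducible fillings of an irreducible manifold have distance at most 1 [GL2]. So one of our two manifolds, say $N_2$, is irreducible. It has at least two boundary tori, so its boundary is incompressible. Either $N_2\cong T^2\times I$, or $N_2$ has a decomposition and Lemma 6 applies. In both cases $N_2$ contains a spanning annulus. The knot $K_2$ cannot be isotoped off this annulus, because $X$ contains no spanning annulus. Now apply (L) with $N=N_2$ and $\alpha=\alpha_1$. It follows that $N_1$ is irreducible, and that no class in $H_2(X,C)$ has smaller norm in $N_1$ than in $X$.

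Suppose a spanning annulus $A\subset N_1$ has algebraic intersection number zero with $K_1$. Tubing $A$ along arcs of $K_1$ gives an oriented surface in $X$ with boundary $\partial A$. Let $z\in H_2(X,C)$ be its class. The image of $z$ in $H_2(N_1,C)$ is $[A]$, which has norm zero. On the other hand, $\partial z\ne0$ in $H_1(C)$. Every disk or annulus in the hyperbolic manifold $X$ has boundary which is null-homologous in $\partial X$. So $z$ cannot be represented by spheres, tori, disks and annuli, and it has positive norm in $X$. This contradicts the previous paragraph.

Thus the lemma holds for $l=1$. Since $N_1$ is now known to be irreducible, the same argument applies with the indices exchanged. □

**Lemma 9.** *The conditions $(*)$ cannot hold.*

*Proof.* Neither $N_1$ nor $N_2$ is $T^2\times I$. Indeed, any knot in $T^2\times I$ has algebraic intersection number zero with some annulus $c\times I$, where $c$ is an essential simple closed curve in $T^2$, and this would contradict Lemma 8. By Lemmas 7 and 8, each $N_l$ is irreducible with incompressible boundary. So each has a decomposition.

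By Lemma 6, $N_l$ contains a spanning annulus $A_l$ such that any component of $\partial A_l$ lying on $C_j$ has slope $\sigma_j$. The limit slopes $\sigma_j$ are the same for $l=1$ and $l=2$, because both manifolds are filled along the same sequence $s_i$.

Orient $A_l$, make it transverse to $K_l$, and let $w_l$ be its algebraic intersection number with $K_l$. By Lemma 8, $w_l\ne0$. Put $P_l=A_l\cap X$. The curves $\partial P_l\cap T$ represent $\pm w_l\alpha_l$ in $H_1(T)$.

The surfaces $P_1$ and $P_2$ are oriented and properly embedded in $X$, so their boundaries have algebraic intersection number zero in $\partial X$. The torus $C_j$ contributes nothing to this number, since all curves of $\partial P_1$ and $\partial P_2$ on it have slope $\sigma_j$. The torus $T$ contributes $\pm w_1w_2\,\Delta(\alpha_1,\alpha_2)$. Hence

$$w_1w_2\,\Delta(\alpha_1,\alpha_2)=0,$$

which is impossible. This proves the lemma, and with it Theorems 2 and 1. □
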